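\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

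\title{A short proof that two columns Springer fiber components\\
in types $A$ and $D$ are normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be an element of square zero in a Lie algebra of type $A$ or $D$, in
characteristic different from $2$. We give a short proof that the components of
its Springer fiber are normal and Cohen--Macaulay and have rational resolutions.
It rests on one trace computation and one lemma on $\PP^1$-bundles, and uses
neither Frobenius splitting nor a classification of components or orbits.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\K$ whose characteristic is zero or odd. In
type $A$ we put $V=\K^n$ and $G=\GL(V)$. In type $D$ we put $V=\K^{2n}$, with a
nondegenerate symmetric form $\omega$, and $G=\SO(V)$. The flag variety $\cF$ of
$G$ parametrizes the flags $V_1\subset\dots\subset V_{n-1}$ in $V$ with
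$\dim V_i=i$, all $V_i$ being isotropic in type $D$. A nilpotent element $N$ of
the Lie algebra $\fg$ of $G$ has the \emph{Springer fiber}
$$\cF_N=\{(V_i)\in\cF\mid N(V_i)\subset V_i\text{ for all }i\}.$$

In type $A$, the irreducible components of $\cF_N$ are smooth when the Young
diagram of $N$ is a hook or has two rows \cite{fung}. They can be singular when
it has two columns, that is, when $N^2=0$, and L.~Fresse \cite{fresse} determined
which ones are. We assume $N^2=0$ throughout, and we denote by $X$ an irreducible
component of $\cF_N$. Our purpose is to give a simple proof of the following
statements of N.~Perrin and E.~Smirnov \cite{PS}.

\begin{theo}\label{main1}
In both types, $X$ is a normal variety.
\end{theo}

A \emph{rational resolution} of $X$ is a proper birational morphism
$\pi\colon\Xt\to X$ from a smooth variety, with $\pi_*\cO_{\Xt}=\cO_X$ and
$R^i\pi_*\cO_{\Xt}=R^i\pi_*\omega_{\Xt}=0$ for $i>0$. In Section \ref{sec-BS} we
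construct morphisms $\pi\colon\Xt\to X$ of Bott--Samelson type. The one used in
\cite{PS} is among them.

\begin{theo}\label{main2}
Each of these morphisms is a rational resolution of $X$.
\end{theo}

\begin{coro}\label{main3}
The variety $X$ is Cohen--Macaulay and $\omega_X\simeq\pi_*\omega_{\Xt}$. In
characteristic zero its singularities are rational.
\end{coro}

Two approaches were known. The first one \cite{PS} describes $X$ by a tableau,
constructs a Frobenius splitting, and then lifts vanishing theorems to
characteristic zero. S.~Jacques \cite{jacques} pointed out a gap in its type $D$
part. He used the same method to prove normality of all orbit closures of the
centralizer of $N$, and left open the Cohen--Macaulay property for orthogonal
groups in positive characteristic.

The second approach, due to M.~Bender and N.~Perrin \cite{BP}, is the closest to
ours. Their theorem treats nilpotent orbits of height $2$ for all simply laced
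groups, in characteristic zero or large enough. They realize the orbit by
parabolic induction from a Jordan algebra and list the cases. The classification
of N.~Ressayre \cite{ressayre} then shows that the orbit is spherical of minimal
rank, and they conclude by the theorem of M.~Brion on multiplicity-free
subvarieties \cite{brion}.

The new point here is that this structure theory can be replaced by a few lines
of linear algebra. If the stabilizer of a line of $\cF$ in the centralizer of $N$
fixed two points of that line, we would get two nilpotent operators on $\im N$
whose sum has nonzero trace (Proposition \ref{prop-line}). This is enough to run
the descending induction that C.~S.~Seshadri \cite{seshadri} used for Schubert
varieties, in the form given to it by Brion \cite{brion} (see \cite{larson} for a
recent refinement). That induction is theirs. We prove in full the part we need,
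treating the Cohen--Macaulay property by one exact sequence of local cohomology.

The argument is the same in all characteristics other than $2$. Apart from basic
facts on algebraic groups and coherent cohomology, it uses only Zariski's Main
Theorem, the description of depth by local cohomology and, for the assertions on
$\omega_{\Xt}$, Grothendieck duality.

\tableofcontents

\section{The centralizer and the lines of the flag variety}

Varieties are irreducible, subvarieties are closed, and algebraic groups are
reduced. We set $m=1$ in type $A$ and $m=2$ in type $D$. The form $\tr(xy)$ is
nondegenerate on $\End(V)$ and on $\fg$. For a subspace of $\fg$, the symbol
$\perp$ denotes its orthogonal in $\fg$ for this form. For a subspace of $V$ it
refers to $\omega$.

\subsection{Lines in types $A$ and $D$}\label{sec-lines}

Each simple root $\alpha$ gives a locally trivial $\PP^1$-bundle
$p_\alpha\colon\cF\to\cF(\alpha)$ over a partial flag variety. We call its fibers
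\emph{$\alpha$-lines}. Any two points of $\cF$ are joined by a chain of lines,
because the minimal parabolic subgroups containing a Borel subgroup generate $G$.

Concretely, start from a flag and add a subspace $V_n$. In type $A$ this is $V$,
and in type $D$ it is either of the two maximal isotropic subspaces containing
$V_{n-1}$. A line $\ell$ is obtained by letting one $V_i$, with $i\leq n-1$, move
between $V_{i-1}$ and $V_{i+1}$. Thus $\ell=\PP(E)$ with $E=V_{i+1}/V_{i-1}$.

The other subspaces $V_j$, together with their orthogonals in type $D$, form a
filtration of $V$. Its graded pieces are $E$, a copy of $E^*$ in type $D$, and
spaces of dimension one. The stabilizer $Q\subset G$ of $\ell$ is the parabolic
subgroup preserving this filtration, and its Lie algebra $\fq$ is the stabilizer
of the filtration in $\fg$. A Levi factor of $\fq$ contains $\mathfrak{gl}(E)$.
The space $\fq^\perp\subset\fq$ is the Lie algebra of the unipotent radical, so
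it acts by zero on all graded pieces.

\subsection{A subgroup of the centralizer}

Put $I=\im N$ and $J=\Ker N$, so that $I\subset J$. In type $D$ we have
$J=I^\perp$, and
$$\beta(a,Nv)=\omega(a,v)\qquad(a\in I,\ v\in V)$$
defines a nondegenerate form on $I$. It is alternating since $\omega(Nv,v)=0$.

Fix a chain
\begin{equation}\label{chain}
0\subset I=M_0\subset M_1\subset\dots\subset M_s=J\subset V
\end{equation}
with $\dim M_j/M_{j-1}=1$, and with $M_j^\perp=M_{s-j}$ in type $D$. Let
$R\subset\End(V)$ be the algebra of the operators that commute with $N$ and
preserve (\ref{chain}). Let $Z$ be the identity component of $G\cap R$, and let
$\fz=\fg\cap R$. As $Z$ is connected and preserves $\cF_N$, \emph{the component
$X$ is $Z$-stable}. This is the only property of $X$ needed to prove the theorems.

\begin{lemm}\label{lemm-lie}
The Lie algebra of $Z$ is $\fz$. That of the stabilizer $Z_\ell=Z\cap Q$ of a
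line $\ell$ is $\fz\cap\fq$.
\end{lemm}

\begin{proof}
Each of these groups has finite index in $G\cap R'$ for a unital subalgebra $R'$
of $\End(V)$, and we must show that $G\cap R'$ has Lie algebra $\fg\cap R'$. One
inclusion is clear. For the other, note that the Cayley transform
$y\mapsto(1+y)(1-y)^{-1}$ maps a neighborhood of $0$ in $\fg\cap R'$ into
$G\cap R'$, and that its differential at $0$ is multiplication by $2$.
\end{proof}

\begin{lemm}\label{lemm-trace}
Let $x\in\fz^\perp$.

(i) We have $x(I)\subset I$.

(ii) If the nonzero eigenvalues of $x$ are $1$ and $-1$, each with multiplicity
$m$, then $\tr(x|_I)=\pm m$.
\end{lemm}

\begin{proof}
\textit{(i)} The element $x$ is orthogonal to all of $R$. Indeed, in type $A$ we
have $R=\fz$. In type $D$ the algebra $R$ is stable under taking adjoints, so it
is spanned by $\fz$ and by self-adjoint operators, which are orthogonal to $\fg$.

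In $\End(V)$, the orthogonal of the commutant of $N$ is $[N,\End(V)]$. The
orthogonal of the stabilizer of (\ref{chain}) consists of the operators $u$
sending each term of (\ref{chain}) into the preceding one. So we can write
$$x=Ny-yN+u$$
with such a $u$. From $uN=Nu=0$ and $N^2=0$ we get $xN=NyN=-Nx$. Hence $x$
preserves $I$ and $J$.

\textit{(ii)} On $J/I$ the operator $x$ agrees with $u$, so it is nilpotent. The
isomorphism $N\colon V/J\to I$ carries $x$ to $-x$. Therefore exactly $m$ of the
$2m$ nonzero eigenvalues of $x$ occur on $I$. This settles type $A$.

In type $D$, the operator $x|_I$ is self-adjoint for $\beta$:
$$\beta(xa,Nv)=\omega(xa,v)=-\omega(a,xv)=-\beta(a,Nxv)=\beta(a,xNv).$$
Its generalized eigenspaces are thus pairwise orthogonal, hence symplectic, hence
of even dimension. So its two nonzero eigenvalues are equal.
\end{proof}

\subsection{Action on a line}

\begin{prop}\label{prop-line}
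For every line $\ell$, the group $Z_\ell$ has an orbit in $\ell$ whose complement
has at most one point.
\end{prop}

\begin{proof}
An orbit of the identity component $Z_\ell^0$ in $\ell$ is either a point or a
dense open set. So it is enough to show that $Z_\ell^0$ cannot fix two points of
$\ell=\PP(E)$. Suppose it does. By Lemma \ref{lemm-lie}, the algebra $\fz\cap\fq$
then acts diagonally in some basis of $E$. Choose $e,f\in\fq$ acting on $E$ by
$$\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
in this basis, and by zero on the graded pieces of dimension one. Computing
traces on the graded pieces shows that $e$ and $f$ lie in
$$(\fz\cap\fq)^\perp=\fz^\perp+\fq^\perp.$$
Since $\fq^\perp$ acts by zero on these pieces, we may choose $e$ and $f$ in
$\fz^\perp$.

Now $e$ and $f$ are nilpotent and preserve $I$, so $\tr((e+f)|_I)=0$. But $e+f$
has eigenvalues $1,-1$ on $E$, the same on $E^*$ in type $D$, and $0$ on the other
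pieces. Lemma \ref{lemm-trace} gives $\tr((e+f)|_I)=\pm m\neq0$, a contradiction.
\end{proof}

\begin{rema}
In the terminology of \cite{BP}, which goes back to R.~W.~Richardson and
T.~A.~Springer \cite{RS}, the proposition says that only type $U$ occurs. Studying
a homogeneous space through the orthogonal of its isotropy algebra is a classical
idea, see F.~Knop \cite{knop}.
\end{rema}

\section{Stable subvarieties}

For a $Z$-stable subvariety $Y\subset\cF$ and a simple root $\alpha$, put
$Y^\alpha=p_\alpha^{-1}(p_\alpha(Y))$. This is again a $Z$-stable subvariety, and
it is a $\PP^1$-bundle over $p_\alpha(Y)$. Either $Y^\alpha=Y$ or
$\dim Y^\alpha=\dim Y+1$.

\subsection{Projection along lines}

\begin{lemm}\label{lemm-birat}
Let $Y=\overline{Zx}$ be an orbit closure with $Y^\alpha\neq Y$, and let $\ell$
be the $\alpha$-line through $x$.

(i) We have $Y^\alpha=\overline{Zx'}$ for every $x'\in\ell\setminus\{x\}$.

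(ii) The map $p_\alpha\colon Y\to p_\alpha(Y)$ is birational.
\end{lemm}

\begin{proof}
\textit{(i)} The set $Z\ell=p_\alpha^{-1}(Zp_\alpha(x))$ is dense in $Y^\alpha$,
so $\ell\not\subset Y$. Hence $Y\cap\ell$ is a finite $Z_\ell$-stable set
containing $x$. By Proposition \ref{prop-line}, the orbits of $Z_\ell$ in $\ell$
are $\{x\}$ and $\ell\setminus\{x\}$. Thus $\overline{Zx'}$ contains $Z\ell$.

\textit{(ii)} The differential at $1$ of the orbit map $Z\to Zp_\alpha(x)$ has
kernel $\fz\cap\fq$, which is the Lie algebra of $Z_\ell$ by Lemma
\ref{lemm-lie}. So this map is separable and identifies $Zp_\alpha(x)$ with
$Z/Z_\ell$ (see \cite[6.7]{borel}). As $Z_\ell$ fixes $x$, the rule
$zp_\alpha(x)\mapsto zx$ defines a morphism inverse to
$p_\alpha\colon Zx\to Zp_\alpha(x)$.
\end{proof}

\subsection{Bott--Samelson varieties}\label{sec-BS}

Let $Y_0$ be a closed $Z$-orbit in $\cF$. Given a word
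$\w=(\alpha_1,\dots,\alpha_l)$ in the simple roots, put $Y_j=Y_{j-1}^{\alpha_j}$
and, as in \cite{PS},
$$\Yt_j=Y_0\times_{\cF(\alpha_1)}\cF\times_{\cF(\alpha_2)}\cdots
\times_{\cF(\alpha_j)}\cF.$$
A point of $\Yt_j$ is a path $(x_0,\dots,x_j)$ with $x_0\in Y_0$ and with
$x_{i-1},x_i$ on a common $\alpha_i$-line. The variety $\Yt_j$ is a tower of $j$
$\PP^1$-bundles over $Y_0$, so it is smooth and projective. Sending a path to its
end gives a surjective morphism $\pi_j\colon\Yt_j\to Y_j$.

\begin{defi}
We call $\w$ a \emph{strict word for} $Y_l$ if $\dim Y_l=\dim Y_0+l$, or
equivalently if $Y_j\neq Y_{j-1}$ for all $j$. The morphisms $\pi$ of Theorem
\ref{main2} are the maps $\pi_l$ given by the strict words for $X$.
\end{defi}

\begin{prop}\label{prop-words}
Every $Z$-stable subvariety of $\cF$ is an orbit closure and admits a strict word.
\end{prop}

\begin{proof}
Let $x\in\cF$. Among all paths from $Y_0$ to $x$, for all words, choose a shortest
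one $(x_0,\dots,x_l)$, with word $\w$. Every point of $Y_{j-1}$ is reached from
$Y_0$ in $j-1$ steps, so minimality gives $x_j\in Y_j\setminus Y_{j-1}$. Thus $\w$
is strict, and Lemma \ref{lemm-birat} \textit{(i)} gives $Y_j=\overline{Zx_j}$ by
induction. So $\w$ is a strict word for $\overline{Zx}$.

Strict words have length at most $\dim\cF$, so there are only finitely many orbit
closures. A $Z$-stable subvariety is an irreducible union of some of them, hence
is one of them.
\end{proof}

\section{Normality}

\subsection{A preliminary result on $\PP^1$-bundles}

We recall two facts on local cohomology \cite[\S3]{LC}. If a variety $Y$ is
Cohen--Macaulay along a closed subset $T$, then $H^i_T(Y,\cO_Y)=0$ for
$i<\operatorname{codim}T$. Conversely, $Y$ is Cohen--Macaulay at a closed point
$y$ if $H^i_{\{y\}}(Y,\cO_Y)=0$ for $i<\dim Y$.

The next lemma is the inductive step of \cite[Section 3]{brion}, stated without
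group actions.

\begin{lemm}\label{lemm-P1}
Let $p\colon P\to S$ be a locally trivial $\PP^1$-bundle over a normal
Cohen--Macaulay variety, and let $Y\subset P$ be a subvariety mapping birationally
onto $S$.

(i) We have $Rp_*\cO_Y=\cO_S$.

(ii) The locus where $Y$ is not normal is a union of fibers of $p$.

(iii) The locus where $Y$ is not Cohen--Macaulay is a union of fibers of $p$.
\end{lemm}

\begin{proof}
\textit{(i)} Zariski's Main Theorem gives $p_*\cO_Y=\cO_S$. The functors $R^ip_*$
vanish on coherent sheaves for $i\geq2$. In particular $R^1p_*\cO_Y$ is a quotient
of $R^1p_*\cO_P=0$.

\textit{(ii)} Let $\nu\colon Y'\to Y$ be the normalization. The locus in question
is the support of $\cC=\nu_*\cO_{Y'}/\cO_Y$. Zariski's Main Theorem also gives
$p_*\nu_*\cO_{Y'}=\cO_S$, so $p_*\cC=0$ by \textit{(i)}. Suppose that the support
of $\cC$ does not contain the fiber $p^{-1}(s)$. Then it is finite over a
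neighborhood of $s$, and over that neighborhood $p_*\cC=0$ forces $\cC=0$.

\textit{(iii)} Put $d=\dim Y=\dim S$. Let $s\in S$ be a closed point, let
$T=Y\cap p^{-1}(s)$, and let $D\subset T$ be the closed set of points where $Y$ is
not Cohen--Macaulay. Suppose that $D\neq p^{-1}(s)$, so that $D$ is finite. For
$i<d$, consider the exact sequence
$$H^{i-1}_{T\setminus D}(Y\setminus D,\cO_Y)\longrightarrow H^i_D(Y,\cO_Y)
\longrightarrow H^i_T(Y,\cO_Y).$$
The left term vanishes because $Y$ is Cohen--Macaulay along $T\setminus D$, which
has codimension at least $d-1$. By \textit{(i)} and the Leray spectral sequence,
the right term is $H^i_{\{s\}}(S,\cO_S)=0$. So the middle term vanishes for all
$i<d$. Hence $Y$ is Cohen--Macaulay at each point of $D$, which means that $D$ is
empty.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sec-proof1}

We show by descending induction on the dimension that \emph{every $Z$-stable
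subvariety $Y\subset\cF$ is normal and Cohen--Macaulay}. Let $\Sigma\subsetneq Y$
be the set of points where one of these two properties fails, and let $\alpha$ be
a simple root.

If $Y^\alpha=Y$, then $Y$ is a $\PP^1$-bundle over $p_\alpha(Y)$, so $\Sigma$ is a
union of $\alpha$-lines. Otherwise $Y^\alpha$ is normal and Cohen--Macaulay by
induction, and hence so is $p_\alpha(Y)$. The map $Y\to p_\alpha(Y)$ is birational
by Proposition \ref{prop-words} and Lemma \ref{lemm-birat} \textit{(ii)}. By Lemma
\ref{lemm-P1}, the set $\Sigma$ is again a union of $\alpha$-lines.

Thus $\Sigma$ contains every line that it meets. Any two points of $\cF$ are
joined by a chain of lines and $\Sigma\neq\cF$, so $\Sigma$ is empty. \qed

\subsection{Proof of Theorem \ref{main2}}

Take a strict word for $X$, of length $l$. We check by induction on $j$ that
$\pi_j$ is birational and that $R\pi_{j*}\cO_{\Yt_j}=\cO_{Y_j}$. The map $\pi_0$
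is the identity. For $j\geq1$, the variety $S=p_{\alpha_j}(Y_{j-1})$ is normal and
Cohen--Macaulay, because the $\PP^1$-bundle $Y_j$ over it is. By the induction
hypothesis and Lemmas \ref{lemm-birat} \textit{(ii)} and \ref{lemm-P1}
\textit{(i)}, the composition
$$g\colon\Yt_{j-1}\to Y_{j-1}\to S$$
is birational and satisfies $Rg_*\cO_{\Yt_{j-1}}=\cO_S$. Locally over $S$, the map
$\pi_j$ is $g\times\mathrm{id}_{\PP^1}$, so it has the same two properties.

Now put $\Xt=\Yt_l$ and $\pi=\pi_l$. By Section \ref{sec-proof1} the variety $X$
is Cohen--Macaulay, so its dualizing complex is a shift of the sheaf $\omega_X$.
Since $\dim\Xt=\dim X$, duality for the projective morphism $\pi$
\cite[III.11]{RD} reads
$$R\pi_*\omega_{\Xt}\simeq
R\mathcal{H}om(R\pi_*\cO_{\Xt},\omega_X)=\omega_X.$$
This proves Theorem \ref{main2} and Corollary \ref{main3}. \qed

\subsection{Comparison with the resolution of Perrin and Smirnov}

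Nothing above depends on this subsection. We recall the construction of
\cite[Sections 2.3, 3.2, 3.3 and 4.2]{PS} and check, following that paper, that
the word used there is strict.

For $U\subset I$, put $U^\angle=I$ in type $A$. In type $D$, let
$U^\angle=N(U^\perp)$ be the orthogonal of $U$ for $\beta$. Let $r=\dim I/m$, and
let $H$ be $\SL(I)$ in type $A$ and $\Sp(I,\beta)$ in type $D$. Write
$V=I\oplus E_1\oplus E_2$ with $J=I\oplus E_1$, where in type $D$ the space $E_2$
is isotropic and orthogonal to $E_1$. We embed $H$ in $Z$ by letting it act
trivially on $E_1$, and on $E_2$ through $N\colon E_2\simeq I$. A complete flag
$(F_k)$ of $I$, symplectic in type $D$, extends to a point of $\cF$ by adding the
$M_j$ and the $N^{-1}(F_k)$. These points form a closed $Z$-stable set on which
$H$ is transitive, and we take it as $Y_0$.

Let $(V_i)$ lie in the dense $Z$-orbit of $X$. Put $U_0=0$ and
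$U_i=V_i\cap U_{i-1}^\angle$ for $1\leq i\leq n-1$. By induction, $U_{i-1}$ has
codimension at most one in $U_i$, so $U_i\subset U_i^\angle$, and hence
$U_i=V_i\cap U_i^\angle$. It follows that
$N(V_i)\subset V_{i-1}\cap U_{i-1}^\angle=U_{i-1}$. We also have
$U_{n-1}^\angle\subset V_{n-1}$. This is clear in type $A$. In type $D$, the
operator $N$ is zero on $V_{n-1}^\perp/V_{n-1}$ because $\mathfrak{so}_2$ has no
nonzero nilpotent element; so $N(V_{n-1}^\perp)\subset U_{n-1}$, and we transpose
this inclusion. Thus $U_{n-1}=U_{n-1}^\angle$ has dimension $r$.

Let $p_1<\dots<p_r$ be the indices at which $U_i$ grows (in \cite{PS} they are the
labels in the second column of the tableau), and let $p_0=0$. Consider the
following conditions on a pair $((F_k),(W_i))\in Y_0\times\cF$:
\begin{equation}\label{PScond}
F_k\subset W_{p_k}\subset N^{-1}(F_{k-1})\qquad(1\leq k\leq r).
\end{equation}
They imply $(W_i)\in\cF_N$. Indeed, $N(W_i)\subset F_{k-1}\subset W_i$ for
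$p_{k-1}<i\leq p_k$, and $N(W_i)\subset F_r^\angle=F_r\subset W_i$ for $i>p_r$. For
$(W_i)=(V_i)$ they have the solution $F_k=U_{p_k}$ and no other, since they force
$F_k\subset V_{p_k}\cap F_{k-1}^\angle$.

For this $(F_k)$, the flags $(W_i)$ satisfying (\ref{PScond}) form a union of
Schubert varieties. Take an irreducible component of it through $(V_i)$, and a
reduced word $\w$ of length $l$ for that component. The associated map $\pi_l$ is
the morphism of \cite{PS}. By $H$-equivariance, the pairs of endpoints $(x_0,x_l)$
of the paths in $\Yt_l$ satisfy (\ref{PScond}), and they form a variety
$\widehat X$ of dimension $\dim Y_0+l$. So $Y_l$ is a $Z$-stable subvariety of
$\cF_N$ containing $(V_i)$, which gives $Y_l=X$. The fiber of $\widehat X\to X$
over $(V_i)$ is one point, so $\dim X=\dim Y_0+l$. Thus $\w$ is a strict word for
$X$, and Theorem \ref{main2} applies to it.

\end{document}
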